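\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Local Torelli for Enriques Manifolds]
      {Local Torelli for Enriques Manifolds via Hamiltonian Cocycles}
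\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Local Torelli Theorem of Oguiso and Schr\"oer for Enriques manifolds.
It assumes neither an unobstructedness theorem nor the Local Torelli Theorem for hyperk\"ahler manifolds.
Deformations are glued from Hamiltonian flows, and the obstructions are removed
using the associative law and the Hodge decomposition in degree two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An \emph{Enriques manifold} is a quotient $Y=X/G$ of a hyperk\"ahler manifold by a nontrivial
finite group acting freely. This generalization of Enriques surfaces is due to Oguiso and Schr\"oer \cite{OS1},
and in a slightly different form to Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS}.
A marking of $Y$ identifies $H^2(X,\ZZ)$ equivariantly with a fixed lattice $L$.
The symplectic form of $X$ then lies in a weight space $L_{\CC,1}\subset L_\CC$, and determines a point of the \emph{period domain}
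$$
\shD_L=\left\{[x]\in\PP(L_{\CC,1})\mid (x,x)=0\quadand (x,\overline{x})>0\right\}.
$$
The \emph{Local Torelli Theorem} of Oguiso and Schr\"oer (\cite{OS2}, Theorem 2.4) asserts that the period map
from the base of the Kuranishi family of $Y$ to $\shD_L$ is a local isomorphism.
The purpose of this note is to give a simpler proof.

The difficulty lies in the smoothness of the base. The proof in \cite{OS2} takes from Bogomolov \cite{Bogomolov}
that the Kuranishi space of $X$ is smooth, and from Beauville (\cite{Beauville}, Theorem 5) that its period map is a local isomorphism.
It then extends the $G$-action to the universal family, linearizes the action on the base, identifies the fixed locus with
the Kuranishi space of $Y$, and compares dimensions. The extension to singular varieties by Denisi, Tsakanikas and Xie \cite{DTX}
also passes through this fixed locus. Alternatively, smoothness follows from Ran's generalization
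of the Bogomolov--Tian--Todorov Theorem to torsion canonical bundles (\cite{Ran}, Corollary 2).
Either way, the main step is delegated to an unobstructedness theorem.

Here a single computation with \v{C}ech cochains on $Y$ replaces both the unobstructedness theorem and the equivariant deformation theory.
The local functions on $X$ that transform like the symplectic form make up a sheaf of Lie algebras $\shP$ on $Y$.
It acts on $\shO_Y$ by Hamiltonian vector fields, and the constants act trivially.
So local sections $f_{ij}$, depending on a nilpotent parameter, define a deformation of $Y$ as soon as the errors
$$
f_{ij}*f_{jk}-f_{ik}
$$
are locally constant, where $*$ is the Campbell--Hausdorff product. If this holds up to some order, then at the next order the errors are central.
By the associative law they form a $2$-cocycle. Since $H^2(X,\CC)\ra H^2(X,\shO_X)$ is surjective, they become constant again
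after subtracting a coboundary. This gives smoothness, and the theorem follows from Griffiths' formula for the differential of the period map.

The ingredients have a history. The sheaf $\shO_X/\CC$ of Hamiltonian vector fields and the surjectivity of
$H^q(X,\CC)\ra H^q(X,\shO_X)$ underlie the deformation theory of Kaledin and Verbitsky \cite{KaV},
continued by Kurnosov and Verbitsky \cite{KuV}. Closest to our Proposition \ref{arcs} are two results on Poisson manifolds.
Hitchin (\cite{Hitchin}, Theorem 1) solves the Maurer--Cartan equation inductively, using Poisson brackets of $(0,1)$-forms and the
$\partial\dbar$-lemma, and notes that this is close to Bogomolov's method.
Fiorenza and Manetti (\cite{FM}, Section 5) need only the surjectivity for $q=2$, and rely on the formality of the Koszul bracket.
Lifting along central extensions is a standard device of nonabelian cohomology, which
Bezrukavnikov and Kaledin \cite{BK} apply to quantizations under a similar surjectivity assumption.
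Our contribution is the observation that this device, applied to $\shP$, settles the matter in a few lines.
The gluing maps are produced directly, with no Maurer--Cartan equation, Tian--Todorov identity, formality theorem or $T^1$-lifting.
Apart from the Campbell--Hausdorff formula, we use only textbook facts about compact K\"ahler manifolds and their families.

\section{Enriques manifolds and Hamiltonian vector fields}
\label{Hamiltonian}

Throughout, $X$ is a \emph{hyperk\"ahler manifold} of dimension $2n$. This means that $X$ is compact, K\"ahler and simply connected,
and that $H^0(X,\Omega^2_X)=\CC\sigma$ for a symplectic form $\sigma$. Let $h:X\ra Y$ be the universal covering of an Enriques manifold.
The finite group $G=\pi_1(Y)$ acts on $\CC\sigma$ through a character $\chi:G\ra\CC^\times$.
In \cite{OS2}, this character serves to identify $G$ with a group of roots of unity, and is called the weight $1$.
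Accordingly, if $G$ acts on a complex vector space $V$, or a sheaf of such, we write $V_1$ for the part on which it acts through $\chi$,
and $V_0$ for the invariant part.

Both parts are natural direct summands, by averaging. Hence passing to them preserves surjections, and
$H^q(Y,(h_*\mathcal{F})_1)=H^q(X,\mathcal{F})_1$ for each equivariant sheaf of complex vector spaces $\mathcal{F}$ on $X$.
As $h$ is \'etale, the tangent sheaf of $Y$ is $\Theta_Y=(h_*\Theta_X)_0$. Contraction with $\sigma$ identifies it with $(h_*\Omega_X^1)_1$,
and thus gives a bijection
\begin{equation}
\label{contraction}
H^1(Y,\Theta_Y)\lra H^{1,1}(X)_1,\quad \alpha\longmapsto\alpha\ctr\sigma.
\end{equation}

A local holomorphic function $f$ on $X$ has a \emph{Hamiltonian vector field} $v_f$, defined by $v_f\ctr\sigma=df$.
Recall that the \emph{Poisson bracket} $\{f,g\}=v_f(g)$ is a Lie bracket on $\shO_X$ with $[v_f,v_g]=v_{\{f,g\}}$, because $\sigma$ is closed.
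Consider the sheaves
$$
\shP=(h_*\shO_X)_1\quadand\shC=(h_*\CC_X)_1
$$
on $Y$. If $f$ has weight $1$, then $df$ and $\sigma$ have the same weight, so $v_f$ is invariant.
In particular, the derivation $v_f$ preserves weights. Therefore $\shP$ is closed under the Poisson bracket, and
$$
\rho:\shP\lra\Theta_Y,\quad f\longmapsto v_f
$$
is a homomorphism of sheaves of Lie algebras. Its kernel is $\shC$, which is central in $\shP$.
Hodge theory enters in the following form:

\begin{lemma}
\label{surjective}
The maps $H^2(Y,\shC)\ra H^2(Y,\shP)$ and $H^1(Y,\shP/\shC)\ra H^1(Y,\Theta_Y)$ are surjective.
\end{lemma}

\begin{proof}
They are the weight $1$ parts of
$$
H^2(X,\CC)\lra H^2(X,\shO_X)\quadand H^1(X,d\shO_X)\lra H^1(X,\Omega^1_X),
$$
where $d\shO_X\simeq\shO_X/\CC_X$ is the sheaf of closed holomorphic $1$-forms. The first of these is the projection onto
$H^{0,2}(X)$ in the Hodge decomposition. For the second, represent a class in $H^1(X,\Omega^1_X)$ by a closed $(1,1)$-form,
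and write this form locally as $\dbar\partial u_i$. The corresponding \v{C}ech cocycle $\partial(u_j-u_i)$ consists of closed holomorphic $1$-forms.
\end{proof}

\section{Cocycles and Kuranishi family}
\label{Cocycles}

For $r\geq 1$, set $A_r=\CC[t]/(t^{r+1})$ and $\maxid_r=tA_r$. Then
$\shP\otimes\maxid_r=\shP t\oplus\ldots\oplus\shP t^r$ is a sheaf of nilpotent Lie algebras, so the \emph{Campbell--Hausdorff series}
$$
x*y=x+y+\tfrac{1}{2}\{x,y\}+\ldots
$$
is a finite sum for local sections $x,y$. This series is the expression of $\log(e^xe^y)$ through iterated brackets
(\cite{Serre}, Part I, Chapter IV). The product $*$ is therefore associative, and the $A_r$-algebra automorphisms
$e^{\rho(x)}$ of $\shO_Y\otimes A_r$ satisfy $e^{\rho(x)}e^{\rho(y)}=e^{\rho(x*y)}$.
All terms of the series after $x+y$ are brackets, whence
\begin{equation}
\label{central}
(x+z)*y=x*(y+z)=x*y+z\quad\text{for central $z$}.
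\end{equation}
The next result is the heart of the proof.

\begin{proposition}
\label{arcs}
For each $\alpha\in H^1(Y,\Theta_Y)$ and each $r\geq 1$, the first-order deformation of $Y$ with class $\alpha$ extends to a deformation over $A_r$.
\end{proposition}

\begin{proof}
Since $Y$ is paracompact, sheaf cohomology is computed by \v{C}ech cochains, provided that we allow refinements of coverings.
We construct, by induction on $r$, an open covering $Y=\bigcup U_i$ and sections $f_{ij}$ of $\shP\otimes\maxid_r$ over $U_i\cap U_j$ such that
\begin{enumerate}
\item[(i)] the errors $z_{ijk}=f_{ij}*f_{jk}-f_{ik}$ lie in $\shC\otimes\maxid_r$;
\item[(ii)] the coefficients of $t$ in $\rho(f_{ij})$ form a cocycle representing $\alpha$.
\end{enumerate}
This suffices: By (i), the automorphisms $\theta_{ij}=e^{\rho(f_{ij})}$ satisfy $\theta_{ij}\theta_{jk}=\theta_{ik}$.
They reduce to the identity modulo $t$, so they glue the spaces $U_i\times\Spec(A_r)$ to a deformation of $Y$.
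Its first-order class is $\alpha$, by (ii).

For $r=1$, the product $*$ is addition. Using Lemma \ref{surjective}, represent $\alpha$ by a cocycle in $\shP/\shC$.
On a sufficiently fine covering it lifts to a cochain $a_{ij}$ in $\shP$, and we take $f_{ij}=a_{ij}t$.

Now let $r\geq 2$. Regard the $f_{ij}$ found for $r-1$ as sections of $\shP\otimes\maxid_r$, and form the errors $z_{ijk}$ there.
Their coefficients of $t,\ldots,t^{r-1}$ lie in $\shC$, and $\shP t^r$ is central. Thus the $z_{ijk}$ are central, and (\ref{central}) gives
\begin{align*}
(f_{ij}*f_{jk})*f_{kl} &= f_{il}+z_{ikl}+z_{ijk},\\
f_{ij}*(f_{jk}*f_{kl}) &= f_{il}+z_{ijl}+z_{jkl}.
\end{align*}
The left sides agree, so $z_{ijk}$ is a $2$-cocycle. In particular, its coefficient of $t^r$ is a $2$-cocycle in $\shP$.
By Lemma \ref{surjective}, after a refinement this coefficient takes the form
$$
c_{ijk}+g_{ij}+g_{jk}-g_{ik},
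$$
with $c_{ijk}$ in $\shC$ and $g_{ij}$ in $\shP$. Replace $f_{ij}$ by $f_{ij}-g_{ij}t^r$. According to (\ref{central}), this turns
the coefficient of $t^r$ in $z_{ijk}$ into $c_{ijk}$ and changes no other coefficient. So (i) holds, and (ii) is unaffected because $r\geq 2$.
\end{proof}

Let $\foY\ra B$ be the \emph{Kuranishi family} of $Y=\foY_0$. We use only its defining properties: Every deformation of $Y$
over a germ of a complex space, reduced or not, is induced by a morphism to $(B,0)$, and the embedding dimension of $(B,0)$
is $N=\dim H^1(Y,\Theta_Y)$.

\begin{proposition}
\label{smooth}
The Kodaira--Spencer map $\kappa:T_0B\ra H^1(Y,\Theta_Y)$ is bijective, and $B$ is smooth at $0$.
\end{proposition}

\begin{proof}
The first property makes $\kappa$ surjective, and by the second it is bijective. Embed $(B,0)$ in $(\CC^N,0)$, so that $T_0B=\CC^N$.
Suppose that the ideal of $B$ contains some $F\neq 0$. Let $F_r$ be its nonzero homogeneous part of lowest degree $r\geq 1$,
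and choose $w\in\CC^N$ with $F_r(w)\neq 0$. Proposition \ref{arcs}, applied to $\alpha=\kappa(w)$, yields a morphism
$\gamma:\Spec(A_r)\ra B$ with $\gamma\equiv wt$ modulo $t^2$. Then $0=F(\gamma)=F_r(w)t^r$ in $A_r$, a contradiction.
\end{proof}

\section{Period maps and local Torelli}
\label{Periods}

We first recall how the period map is defined. Scale $\sigma$ so that $\int_X(\sigma\overline{\sigma})^n=1$, and write
classes in $H^2(X,\CC)$ as $x=a\sigma+\omega+c\overline{\sigma}$ with $\omega\in H^{1,1}(X)$. Up to a positive factor, which plays no role here,
the \emph{Beauville--Bogomolov form} is given by
\begin{equation}
\label{form}
(x,x)=ac+\frac{n}{2}\int_X\omega^2(\sigma\overline{\sigma})^{n-1}
\end{equation}
(\cite{Beauville}, Section 8). We need nothing about it beyond this formula, which shows that the form is $G$-invariant,
that $(\sigma,\overline{\sigma})>0$, and that $\sigma^\perp=\CC\sigma\oplus H^{1,1}(X)$.

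Let $L$ be a lattice with an orthogonal $G$-action. An \emph{$L$-marking} of $Y$ is an equivariant isometry $H^2(X,\ZZ)\ra L$.
We fix one and treat it as an identification. The period domain $\shD_L$ is then an open part of the locus $(x,x)=0$ in $\PP(V)$,
where $V=H^2(X,\CC)_1$. If $\chi^2\neq 1$, this equation holds identically on $V$, by invariance.
If $\chi^2=1$, its differential at $\sigma$ is nonzero, because $\overline{\sigma}\in V$.
In both cases $\shD_L$ is smooth at $[\sigma]$, with tangent space
\begin{equation}
\label{tangent}
T_{[\sigma]}\shD_L=(V\cap\sigma^\perp)/\CC\sigma=H^{1,1}(X)_1.
\end{equation}

By Proposition \ref{smooth}, we may take $B$ to be a small ball. Then $\foY\ra B$ is differentiably trivial, so the universal covering $\foX$ of $\foY$
is a deformation of $X$ with a fiberwise $G$-action, and $H^2(\foX_b,\CC)=H^2(X,\CC)$ for all $b\in B$.
Small deformations of a compact K\"ahler manifold are K\"ahler and have the same Hodge numbers (\cite{Voisin}, Section 9.3).
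Hence $\sigma$ extends to a holomorphic relative $2$-form, whose restrictions $\sigma_b$ are symplectic and span $H^{2,0}(\foX_b)$.
By averaging, we may assume that it has weight $1$.

The points $[\sigma_b]\in\PP(V)$ lie in $\shD_L$ for small $b$. Indeed, the inequality is an open condition. The equation follows, as in \cite{Beauville},
from $\sigma_b^{n+1}=0$, since expanding $x^{n+1}$ and comparing with (\ref{form}) gives
$\int_Xx^{n+1}\overline{\sigma}^{n-1}=(n+1)a^{n-1}(x,x)$. This defines the \emph{period map}
$$
p:B\lra\shD_L,\quad b\longmapsto[\sigma_b].
$$
It is holomorphic, as for any family of compact K\"ahler manifolds (\cite{Griffiths}; see also \cite{Voisin}, Chapter 10).
We can now prove the theorem of Oguiso and Schr\"oer:

\begin{theorem}
\label{local torelli}
For every $L$-marked Enriques manifold $Y$, the period map $p:B\ra\shD_L$ of its Kuranishi family is a local isomorphism at $0\in B$.
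\end{theorem}

\begin{proof}
Source and target are smooth, so it is enough to see that $dp_0$ is bijective. Under the identification (\ref{tangent}),
the vector $dp_0(w)$ is the $(1,1)$-component of the derivative of the class of $\sigma_b$ in the direction $w\in T_0B$.
Griffiths' formula \cite{Griffiths} states that, up to a sign depending on conventions,
$$
dp_0(w)=\kappa(w)\ctr\sigma.
$$
Thus $dp_0$ is the composition of the bijections $\kappa$ and (\ref{contraction}), and the theorem follows.

For completeness, we recall why the formula holds. Restrict the family to a disk with coordinate $s$ such that $w=\partial/\partial s$ at the origin.
Lift $\partial/\partial s$ to a differentiable $(1,0)$-vector field on $\foY$, with pullback $\xi$ to $\foX$.
Then $\dbar\xi|_X$ represents $\kappa(w)$. Let $\Sigma$ be the $(2,0)$-form on $\foX$ that restricts to the $\sigma_s$ and has $\xi\ctr\Sigma=0$.
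The derivative in question is represented by the restriction to $X$ of the Lie derivative $\Lie_\xi\Sigma=\xi\ctr d\Sigma$.
Its $(1,1)$-part is $\xi\ctr\dbar\Sigma$, and applying $\dbar$ to $\xi\ctr\Sigma=0$ shows that this equals $\dbar\xi\ctr\Sigma$.
\end{proof}

\begin{remark}
We never used that $G$ is nontrivial. For $G=1$, the same text proves Bogomolov's unobstructedness theorem
and Beauville's Local Torelli Theorem for hyperk\"ahler manifolds, the two results from which the proof in \cite{OS2} starts.
\end{remark}

\end{document}
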